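\documentclass[12pt,oneside]{amsproc}
\usepackage{amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\title[The portrait of a monotone profile]{The spectral portrait of a model
Orr--Sommerfeld problem with a monotone analytic profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The Dirichlet problem for \(i\eps^2y''+q(x)y=\lambda y\) is a standard model
for the Orr--Sommerfeld problem. A theorem of Shkalikov states that, for a
class of monotone analytic \(q\), its eigenvalues gather along a Y-shaped graph
as \(\eps\to0\) and obey quantization formulae there. We give a short proof
which rests on a single three-term equation and uses neither canonical domains
nor connection formulae. It needs one property of the Stokes lines, which the
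original paper claims to deduce from its hypotheses. An example shows that this
property does not follow from them, and that without it the theorem is false.
\end{abstract}
\maketitle

The linear stability of a channel flow with velocity profile \(q(x)\),
\(|x|\leqslant1\), is governed by the Orr--Sommerfeld problem
\[
(D^2-\alpha^2)^2y=i\alpha R\left[(q-\lambda)(D^2-\alpha^2)-q''\right]y,
\qquad y(\pm1)=y'(\pm1)=0,
\]
where \(D=d/dx\), \(\alpha\) is the wave number and \(R\) is the Reynolds
number. If one takes the vorticity as the unknown, drops the lower order terms
and imposes Dirichlet conditions, one obtains the model problem
\begin{equation}\label{model}
i\eps^2y''+q(x)y=\lambda y,\qquad y(-1)=y(1)=0,
\end{equation}
with \(\eps^2=1/(\alpha R)\). We are interested in its spectrum as \(\eps\to0\).

For the Couette flow \(q(x)=x\), a Y-shaped set appears already in the work of
Morawetz~\cite{M}. The corresponding model problem was solved in Airy functions
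by Shkalikov~\cite{Sh1} and by D'yachenko and Shkalikov~\cite{DSh}. Quadratic
and then polynomial profiles were treated by Tumanov and
Shkalikov~\cite{TSh,ShT}. The general result of~\cite{Sh} concerns monotone
analytic profiles. It is stated there in two parts, Theorems~2.1 and~2.2, and is
repeated in~\cite{Sh2}. The first part locates the spectrum near a graph formed
by three curves. The second gives the eigenvalues up to \(O(\eps^2)\) and their
counting functions up to \(O(1)\). The proof distinguishes six positions of the
Stokes graph, quotes the theory of canonical domains and the connection
formulae, and refers to another paper for the large eigenvalues. Ishkin and
Marvanov~\cite{IM} later asked how far the hypotheses are necessary.

It turns out that they are not sufficient. In~\cite[Lemma~2.6 and the proof of
Theorem~2.2]{Sh} it is asserted that certain Stokes lines reach the points
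\(\pm1\). The reason given is continuity in \(\lambda\), which does not prevent
these lines from leaving the domain where \(q\) is analytic. We state this
assertion as a separate condition~(iii). Our aims are the following.
\begin{enumerate}\itshape
\item To verify condition \textup{(iii)} for an explicit class of profiles,
which contains all the examples of~\cite[\S2]{Sh}
\textup{(Lemma~\ref{sector})}.
\item To prove all the conclusions of both parts of the theorem for every
profile satisfying \textup{(iii)} \textup{(Theorem~\ref{main})}.
\item To show that the theorem as printed, without \textup{(iii)}, is false
\textup{(Theorem~\ref{counter})}.
\end{enumerate}
Thus we do not prove the printed statement, and no proof of it can exist. We
prove it whenever the assertion underlying the original argument is true. The
results of~\cite[\S\S1,\,3,\,4]{Sh}, whose detailed proofs were given
elsewhere, are not considered here.

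Our tools are classical. The first order system of Lemma~\ref{wkb} is that of
Bremmer~\cite{B}, and our ascending paths are the progressive paths
of~\cite{O}. Finding a Stokes constant by going round the turning point is the
method of Zwaan and Furry~\cite{F}. Its Wronskian form is usual in exact WKB
analysis~\cite{GG,FHK}, and Shapiro~\cite{S} applies a similar scheme with three
solutions to discrete operators. That three competing exponentials produce a
Y-shaped spectrum is also known, see~\cite{HS}. The simplification here comes
from the observation that \emph{one} Stokes line is a progressive path for all
the other \(\lambda\) with the same real part. This yields one equation,
\eqref{three}, for the three curves and for the regions between them.

\section{Model problem: the phase integral and the limit graph}

Let \(q\) be real and increasing on \([-1,1]\) and holomorphic near this
segment. Put \(a=q(-1)\), \(b=q(1)\) and
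\[
\Pi=\{\lambda\mid a<\Re\lambda<b,\ \Im\lambda<0\}.
\]
An eigenfunction satisfies \(\lambda\|y\|^2=(qy,y)-i\eps^2\|y'\|^2\), so the
spectrum lies in \(\Pi\). The hypotheses of~\cite{Sh} are as follows.
\begin{itemize}\itshape
\item[(i)] The function \(q\) continues holomorphically to a domain \(G\)
adjacent to \([-1,1]\) and maps \(\overline G\) homeomorphically onto
\(\overline\Pi\).
\item[(ii)] For \(a<c<b\), the preimage of the ray \(\{c-it\mid t\geqslant0\}\)
meets each horizontal line at most once.
\end{itemize}
Let \(p=q^{-1}\). By reflection, \(p\) is univalent in the whole strip
\(a<\Re w<b\), and \(p'>0\) on \((a,b)\). By~(ii), \(\Im p(c-it)\) decreases in
\(t\), that is, \(\Re p'\geqslant0\). The minimum principle gives
\(\Re p'>0\) in the strip.

We always write \(\lambda=c-it\). Let \(\xi_\lambda=p(\lambda)\) be the turning
point, and put
\[
k(z)=e^{i\pi/4}(q(z)-\lambda)^{1/2},\qquad
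S(z)=\int_{\xi_\lambda}^zk\,dz,\qquad \varphi=\Re S .
\]
Here \(0\leqslant\arg(q-\lambda)\leqslant\pi\) on \([-1,1]\), and elsewhere the
branch is continued along the path in question. The equation in~\eqref{model}
becomes \(\eps^2y''=k^2y\). We set
\[
S_\pm=S(\pm1),\quad\varphi_\pm=\Re S_\pm,\quad Q^\pm=\pm S_\pm,\quad
Q=Q^++Q^-=\int_{-1}^1k\,dx .
\]
The substitution \(q(z)\mapsto-\overline{q(-\bar z)}\),
\(\lambda\mapsto-\bar\lambda\) interchanges the two ends, so it is often enough
to consider the end \(+1\). Two facts will be used constantly.
\begin{itemize}
\item[(A)] On \([-1,1]\), \(\Re k\) has the sign of \(q-c\). If \(t>0\), then
\(\pi/4<\arg k<3\pi/4\) there.
\item[(B)] Let \(r_+\), \(r_0\), \(r_-\) be the images under \(p\) of the rays
\(\arg(w-\lambda)=-\pi/6\), \(\pi/2\), \(7\pi/6\). With \(s=|w-\lambda|\) we
have \(dS=\sqrt s\,p'\,ds\) on \(r_\pm\) and \(dS=-\sqrt s\,p'\,ds\) on
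\(r_0\). Hence \(\varphi\) increases from \(0\) along \(r_\pm\) and decreases
from \(0\) along \(r_0\).
\end{itemize}
Define
\[
\tilde\gamma_\pm=\{\lambda\in\Pi\mid\varphi_\pm=0\},\qquad
\tilde\gamma_\infty=\{\lambda\in\Pi\mid\Re Q=0\}.
\]
The three arcs issuing from \(\xi_\lambda\) on which \(\varphi=0\) are the
\emph{Stokes lines}. The additional condition is this.
\begin{itemize}\itshape
\item[(iii)] If \(\lambda\in\tilde\gamma_\pm\), then a Stokes line
\(l_\pm(\lambda)\) goes from \(\xi_\lambda\) to \(\pm1\) inside \(G\).
\end{itemize}
By~(B), such a line cannot cross \(r_0\), \(r_+\) or \(r_-\). Consequently
\begin{equation}\label{stokes}
\begin{aligned}
-\pi/6&<\arg(q-\lambda)<\pi/2,& dS&=i|dS|&&\text{on }l_+(\lambda),\\
\pi/2&<\arg(q-\lambda)<7\pi/6,& dS&=-i|dS|&&\text{on }l_-(\lambda).
\end{aligned}
\end{equation}
The signs of \(dS\) follow from the relation
\(\arg S=\frac\pi4+\frac32\arg(q-\lambda)+\arg p'(\lambda)+o(1)\) as
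\(z\to\xi_\lambda\). It also shows that the inequalities remain strict in the
limit at \(\xi_\lambda\).

\begin{lem}\label{sector}
Let \textup{(i)} and \textup{(ii)} hold. If \(\Re(q')^2\geqslant0\) in \(G\),
then \textup{(iii)} holds.
\end{lem}
\begin{proof}
The assumption means that \(|\arg p'|\leqslant\pi/4\). Let
\(\lambda\in\tilde\gamma_+\). Regard \(\varphi\) as a function of \(w=u-is\) in
the rectangle \(c<u<b\), \(0\leqslant s\leqslant t\), where
\(\pi/4\leqslant\arg k<\pi/2\). On the upper side \(\varphi<\varphi_+=0\)
by~(A). On the lower side \(\partial_u\varphi=\Re(kp')\geqslant0\), so
\(\varphi\geqslant0\). In between, \(\partial_s\varphi=\Im(kp')>0\). Thus the
zeros of \(\varphi\) form a continuous graph \(s=s(u)\).

By~(B), \(s(u)\to t\) as \(u\to c\). For \(s\leqslant t/2\) we have
\(\partial_s\varphi\geqslant\kappa|p'|\) with some \(\kappa>0\), whence
\(\varphi(u-is)\geqslant\varphi(u)+\kappa|p(u-is)-p(u)|\). Therefore
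\(s(u)\to0\) as \(u\to b\).
\end{proof}

The lemma applies to \(q=x\), to \(q=\sin(\pi x/2)\), where
\((q')^2=\pi^2(1-q^2)/4\), and to \(q=(x+1)^2\), where \((q')^2=4q\). In the
same way it applies to every quadratic profile increasing on \([-1,1]\).

\begin{lem}\label{graph}
Let \textup{(i)--(iii)} hold. The derivatives of \(Q^\pm\) and \(Q\) do not
vanish in \(\Pi\). The sets \(\tilde\gamma_\pm\) are bounded graphs
\(t=t_\pm(c)\), \(a<c<b\), and \(t_+(b-0)=t_-(a+0)=0\). The set
\(\tilde\gamma_\infty\) is a graph \(c=c(t)\), \(t>0\). The three curves have a
common point \(\lambda_0\), and no two of them meet elsewhere.
\end{lem}
\begin{proof}
We have \(S_\pm'=-\frac i2A_\pm\), where
\(A_\pm=\int_{\xi_\lambda}^{\pm1}dz/k\). Integrate along \(r_0\) up to
\(\xi_c=p(c)\), and then along the segment. On \(r_0\) we have
\(dz/k=p'\,ds/\sqrt s\), and on the segment \(\Re(dz/k)>0\) by~(A). Hence
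\(\Re A_\pm>0\) and \(\partial_t\varphi_\pm=-\frac12\Re A_\pm<0\). The same
path and an integration by parts give
\[
\varphi_\pm=\frac12\int_0^t\frac{\Im p(\lambda+is)}{\sqrt s}\,ds
+\int_{\xi_c}^{\pm1}\Re k\,dx .
\]
Both terms are continuous in \(\overline\Pi\). The second is bounded, and it is
positive unless \(\xi_c=\pm1\). The first vanishes for \(t=0\), is negative for
\(t>0\), and tends to \(-\infty\) as \(t\to\infty\), uniformly in
\(c\in[a,b]\). Indeed, \(-\Im p(c-is)\) does not decrease in \(s\), and it is
positive for small \(s>0\) because \(q\) is real on a real neighbourhood of
\([-1,1]\). This proves the statements about \(\tilde\gamma_\pm\).

By~(A), \(Q'=-\frac i2\int_{-1}^1dx/k\) satisfies \(|\arg(-Q')|<\pi/4\). Also
\(\Re Q>0\) for \(c=a\) and \(\Re Q<0\) for \(c=b\). So \(\tilde\gamma_\infty\)
is a graph \(c=c(t)\) with \(|c'|<1\) and \(a<c(+0)<b\).

On this curve \(\varphi_+=\varphi_-\). Their common value \(f(t)\) is positive
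for small \(t\) and negative for large \(t\), and for either sign
\[
2f'=c'\Im A_\pm-\Re A_\pm .
\]
At a zero of \(f\) we may integrate along \(l_\pm\). By~\eqref{stokes},
\(A_\pm=\pm\int_{l_\pm}|dS|/(q-\lambda)\), and hence
\(\pm\Im A_\pm<\Re A_\pm\). Choosing the sign to be that of \(c'\), we get
\(f'<0\). So \(f\) has exactly one zero. Finally, a point lying on two of the
curves lies on the third.
\end{proof}

Let \(\gamma_+\), \(\gamma_-\), \(\gamma_\infty\) be the parts of the three
curves that join \(\lambda_0\) to \(b\), \(a\), \(-i\infty\), and let
\(\Gamma\) be their union, including \(a\) and \(b\). Along
\(\tilde\gamma_\pm\), the function \(\Re Q=\varphi_+-\varphi_-\) is positive to
the left of \(\lambda_0\) and negative to the right. Therefore, in \(\Pi\),
\begin{equation}\label{min}
\gamma_\pm=\{\varphi_\pm=0\leqslant\varphi_\mp\},\qquad
\gamma_\infty=\{\varphi_+=\varphi_-\leqslant0\}.
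\end{equation}
In other words, \(\Gamma\) is the set where the least of the numbers \(0\),
\(\varphi_+\), \(\varphi_-\) occurs at least twice.

\section{Model problem: the eigenvalues near the graph}

In this section all paths lie in the union of \(G\) and a thin neighbourhood of
\([-1,1]\), where the solutions are holomorphic. A piecewise smooth path free of
turning points is called \emph{ascending} if
\(\Re(k\,dz)\geqslant\kappa|dz|\) along it for some \(\kappa>0\). We write
\(z\nearrow z'\) if such a path leads from \(z\) to \(z'\), or if \(z=z'\). An
ascending path stays ascending when \(\lambda\) is changed slightly. The symbol
\([1]\) stands for any function which is holomorphic in \(\lambda\) and equals
\(1+O(\eps)\) uniformly. We put \(W(f,g)=\eps(f'g-fg')\).

Along a path with initial point \(z_0\), write a solution in the form
\begin{equation}\label{ansatz}
y=k^{-1/2}e^{\pm S/\eps}(\alpha+\beta),\qquad
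\eps y'=\pm k^{1/2}e^{\pm S/\eps}(\alpha-\beta).
\end{equation}
The \emph{\(\pm\)-solution started at \(z_0\)} is the one with
\(\alpha(z_0)=1\), \(\beta(z_0)=0\).

\begin{lem}\label{wkb}
Let \(\omega=dq/(4(q-\lambda))\), and along the path put
\[
V=\int|\omega|,\qquad
\eta=\max_z\int_{z_0}^ze^{\pm2(\varphi(\zeta)-\varphi(z))/\eps}|\omega(\zeta)| .
\]
If \(V\eta\leqslant1/2\), then the \(\pm\)-solution started at \(z_0\)
satisfies \(|\beta|\leqslant2\eta\) and \(|\alpha-1|\leqslant2V\eta\).
\end{lem}
\begin{proof}
Since \(\omega=dk/(2k)\), substitution of~\eqref{ansatz} into the equation
gives \(d\alpha=\beta\omega\) and
\(d\beta=\alpha\omega\mp2\eps^{-1}\beta\,dS\). That is,
\begin{equation}\label{volterra}
\alpha(z)=1+\int_{z_0}^z\beta\omega,\qquad
\beta(z)=\int_{z_0}^ze^{\pm2(S(\zeta)-S(z))/\eps}\alpha\omega .
\end{equation}
Hence \(\max|\beta|\leqslant\eta\max|\alpha|\) and
\(\max|\alpha-1|\leqslant V\eta\max|\alpha|\). In particular,
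\(\max|\alpha|\leqslant2\).
\end{proof}

For a \(+\)-solution on an ascending path, and for a \(-\)-solution on the
reverse of such a path, \(\eta\leqslant\eps\max|\omega/dz|/(2\kappa)\). In these
cases both brackets in~\eqref{ansatz} are \([1]\).

\begin{lem}\label{det}
Suppose that \(z_0\nearrow\pm1\nearrow z_\pm\), with the same paths and the
same \(\kappa\) for all \(\lambda\) in an open set, and that the branches of
\(k^{1/2}\) and \(S\) on these paths agree at \(\pm1\) with those on the
segment. Let \(v_\pm\) be the \(-\)-solution started at \(z_\pm\). Then, for
small \(\eps\), the eigenvalues in this set are, with multiplicities, the roots
of the equation
\begin{equation}\label{general}
[1]e^{-2S_+/\eps}-[1]e^{-2S_-/\eps}=\tfrac12[1]\,W(v_+,v_-).
\end{equation}
\end{lem}
\begin{proof}
Let \(u\) be the \(+\)-solution started at \(z_0\). Evaluating at \(\pm1\), we
find \(W(u,v_\pm)=2[1]\). Multiply \(v_\pm\) by factors \([1]\) so that
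\(W(u,v_\pm)=2\) exactly. Then \(v_+-v_-=\sigma u\) with a constant \(\sigma\),
and \(W(v_+,v_-)=2\sigma\). The characteristic determinant is
\[
u(-1)v_+(1)-u(1)v_+(-1)
=u(1)u(-1)\left(\frac{v_+(1)}{u(1)}-\frac{v_-(-1)}{u(-1)}-\sigma\right).
\]
It remains to note that \(u(\pm1)\neq0\) and
\(v_\pm(\pm1)/u(\pm1)=[1]e^{-2S_\pm/\eps}\).
\end{proof}

\begin{lem}\label{key}
Let \textup{(i)--(iii)} hold. Each point of \(\Pi\cup(a,b)\) has a
neighbourhood in which, for small \(\eps\), the eigenvalues are the roots of
the equation
\begin{equation}\label{three}
[1]e^{-2S_+/\eps}-[1]e^{-2S_-/\eps}=i[1].
\end{equation}
\end{lem}
\begin{proof}
We construct paths for the given point \(\lambda\). They will serve for all
nearby points as well. Below, \(h>0\) is small.

\textit{Step~1. The point \(z_0\).} Take \(z_0=\xi_c+ih\), go straight to
\(\xi_c\pm h\), and then along the real axis to \(\pm1\). On the two chords,
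\(\arg k=\pi/2+o(1)\) if \(t>0\), and
\(\arg k=\pi/4+\frac12\arg(z-\xi_c)+o(1)\) if \(t=0\), as \(h\to0\). In both
cases \(|\arg(k\,dz)|\leqslant\pi/4+o(1)\). Together with~(A), this gives
\(z_0\nearrow\pm1\).

\textit{Step~2. The neighbourhood of the turning point.} Near \(\xi_\lambda\),
\(S\) is the power \(3/2\) of a local coordinate. So the Stokes lines cut a
neighbourhood of \(\xi_\lambda\) into three sectors, each of which \(S\) maps
conformally onto a half-disc. The curves \(r_0\), \(r_+\), \(r_-\) leave
\(\xi_\lambda\) at equal angles, and by~(B) they start in different sectors
\(D_0\), \(D_+\), \(D_-\). We have \(\varphi<0\) in \(D_0\) and \(\varphi>0\) in
\(D_\pm\).

Fix a point \(z_1\neq\xi_\lambda\) on the Stokes line between \(D_+\) and
\(D_-\). Lifting straight segments from the half-discs, we see that every point
of \(D_+\) is reached by an ascending path from \(z_1\). It is also reached from
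every point of \(D_0\), through a point of the Stokes line between \(D_0\) and
\(D_+\).

\textit{Step~3. The points \(z_\pm\).} We find \(z_+\) with \(1\nearrow z_+\)
and \(z_1\nearrow z_+\), the latter path starting in \(D_+\). The point \(z_-\)
is found symmetrically. Let \(\lambda'=c-it_+(c)\in\tilde\gamma_+\), and let
\(l=l_+(\lambda')\) be directed towards \(1\). By~\eqref{stokes}, on \(l\) we
have
\[
\arg(k\,dz)=\frac\pi2+\frac12\bigl(\arg(q-\lambda)-\arg(q-\lambda')\bigr).
\]
Since \(\Re q>c\) on \(l\), the difference in parentheses has the sign of
\(t-t_+(c)\) and is less than \(\pi\) in modulus.

If \(t>t_+(c)\), the difference stays positive up to the end
\(\xi_{\lambda'}\), so the reverse of \(l\) is ascending. It leads from \(1\) to
\(\xi_{\lambda'}\in r_0\). Continue along \(r_0\) into \(D_0\), and then to any
point \(z_+\in D_+\).

If \(t<t_+(c)\), take \(z_+=1\). The curve \(r_+\) meets \(l\), because
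\(\lambda'\) lies below and \(b\) lies above the ray \(q(r_+)\). Go from \(z_1\)
to a point of \(r_+\) in \(D_+\), then along \(r_+\) to \(l\), and then along
\(l\) to \(1\).

If \(t=t_+(c)\), take \(z_+=1+h\), so that \(1\nearrow z_+\) along the real
axis. Now \(l\) and the Stokes line through \(z_1\) form an arc bordering
\(D_+\), which we prolong slightly beyond \(1\). The function \(S\) maps this arc
one-to-one onto a vertical segment. Hence it maps a one-sided neighbourhood of
the arc, containing \(z_+\), conformally onto a thin rectangle in \(\Re S>0\).
The lift of the segment \([S(z_1),S(z_+)]\) is the required path.

\textit{Step~4. The Wronskian.} Lemma~\ref{det} applies, and Lemma~\ref{wkb}
gives both \(v_+\) and \(v_-\) at \(z_1\). The value of \(\arg(q-\lambda)\)
brought to \(z_1\) through \(D_-\) exceeds by \(2\pi\) the value brought through
\(D_+\). So if \(k^{1/2}\) and \(S\) are the branches for \(v_+\), those for
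\(v_-\) are \(ik^{1/2}\) and \(-S\). Thus, at \(z_1\),
\begin{align*}
v_+&=[1]k^{-1/2}e^{-S/\eps},&\eps v_+'&=-[1]k^{1/2}e^{-S/\eps},\\
v_-&=-i[1]k^{-1/2}e^{S/\eps},&\eps v_-'&=-i[1]k^{1/2}e^{S/\eps}.
\end{align*}
Therefore \(W(v_+,v_-)=2i[1]\).
\end{proof}

Set \((\Phi,\theta)=(Q^\pm,1/4)\) on \(\gamma_\pm\) and
\((\Phi,\theta)=(Q,0)\) on \(\gamma_\infty\). By Lemma~\ref{graph},
\(\Phi/i\) is real and strictly monotone on each curve, and we orient the curve
so that it increases. A point \(\mu\) of one of the curves is a
\emph{quantization point} if
\[
\Phi(\mu)=i\pi\eps(n-\theta)\quad\text{for some }n\in\mathbb Z .
\]
These are the points \(\mu_k^\pm\), \(\mu_k\) of~\cite{Sh}. (On \(\gamma_+\) we
take the sign with which the formula is derived in the proof there.) Let
\(U_\delta\) be the union of the \(\delta\)-neighbourhoods of \(a\), \(b\) and
\(\lambda_0\).

\begin{tm}\label{main}
Let \textup{(i)--(iii)} hold and let \(\delta>0\). There are \(C\) and
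\(\eps_0>0\) such that the following statements hold for \(\eps<\eps_0\).
\begin{enumerate}
\item The disc of radius \(C\eps^2\) about each quantization point
\(\mu\notin U_{\delta/2}\) contains exactly one eigenvalue. This eigenvalue is
simple and lies within \(C\eps^2/(1+|\mu|)\) of \(\mu\).
\item These discs contain all the eigenvalues outside \(U_\delta\). In
particular, the whole spectrum lies in the \(\delta\)-neighbourhood of
\(\Gamma\).
\item Along each of the curves, uniformly outside \(U_\delta\), the eigenvalue
counting function is \(N(\lambda)=\Phi(\lambda)/(i\pi\eps)+O(1)\). That is, a
narrow strip along the arc from \(\lambda_1\) to \(\lambda_2\) contains
\((\Phi(\lambda_2)-\Phi(\lambda_1))/(i\pi\eps)+O(1)\) eigenvalues.
\end{enumerate}
Consequently, \(\Gamma\) is exactly the set of accumulation points of the
eigenvalues as \(\eps\to0\).
\end{tm}
\begin{proof}
In the first two steps \(z_+=z_-\). Then \(v_+=v_-\), equation~\eqref{general}
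reads \(e^{2Q/\eps}=[1]\), and any primitive of \(k\) may be used as \(S\).

\textit{Step~1. Large \(\lambda\).} Fix a small \(h>0\). Let
\(a-1\leqslant c\leqslant b+1\), and let \(t\) be large. On the rhombus with
vertices \(\pm1\), \(\pm ih\) we have \(k=i\sqrt t\,(1+O(1/t))\) and
\(\omega/dz=O(1/t)\). Its sides give \(ih\nearrow\pm1\nearrow-ih\) with
\(\kappa\) of order \(\sqrt t\), so \(\eta=O(\eps t^{-3/2})\). Thus the
eigenvalue equation and the derivative of \(Q\) are
\begin{equation}\label{far}
e^{2Q/\eps}=1+O(\eps t^{-3/2}),\qquad Q'=-t^{-1/2}(1+O(1/t)).
\end{equation}

\textit{Step~2. The vertical sides of \(\Pi\).} Let \(\lambda=b-it\), \(t>0\).
By~(A), the segment traversed from \(1\) to \(-1\) is ascending except at its
initial point. Replace a short initial piece by the lift of the straight segment
\([S(1),S(1-h)]\). Then \(1\nearrow-1\), and we may take \(z_0=1\),
\(z_\pm=-1\). Since \(\Re Q(\lambda)\neq0\), a neighbourhood of \(\lambda\) is
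free of eigenvalues for small \(\eps\). The side \(c=a\) is symmetric.

\textit{Step~3. The remaining points.} Near a point of \(\Pi\cup(a,b)\) we
use~\eqref{three}. If the point is not on \(\Gamma\), then by~\eqref{min} one of
the three terms is exponentially larger than the other two, and there are no
eigenvalues nearby. If it is on \(\Gamma\setminus\{\lambda_0\}\), one term is
exponentially smaller than the other two and is absorbed into a factor \([1]\).
What remains is \(e^{2Q^\pm/\eps}=-i[1]\) near \(\gamma_\pm\), and
\(e^{2Q/\eps}=[1]\) near \(\gamma_\infty\).

\textit{Step~4. The roots.} Let \(\lambda_*\) be a point of
\(\Gamma\setminus U_{\delta/2}\) or a large point of \(\overline\Pi\). Take
logarithms in~\eqref{far} or in the equations of Step~3. In a disc centred at
\(\lambda_*\), the eigenvalues are then the roots of the equations
\begin{equation}\label{log}
\Phi(\lambda)-i\pi\eps(n-\theta)=g(\lambda),\qquad n\in\mathbb Z,
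\end{equation}
where \(g\) is holomorphic, does not depend on \(n\), and satisfies
\[
|g(\lambda)|\leqslant C_1\eps^2|\Phi'(\lambda_*)|/(1+|\lambda|).
\]
We take the disc so small that in it
\(|\Phi'-\Phi'(\lambda_*)|\leqslant\frac12|\Phi'(\lambda_*)|\), and
\(\Re\Phi\) vanishes only on the corresponding curve of \(\Gamma\). Then
\[
|\Phi(\lambda)-\Phi(\mu)|\geqslant\tfrac12|\Phi'(\lambda_*)|\,|\lambda-\mu|
\]
in the disc. By~\eqref{far}, for large \(\lambda_*\) we can use the radius \(1\)
and a common \(C_1\). The rest of \(\overline\Pi\setminus U_{\delta/2}\) is
covered by finitely many concentric discs of half the radius and finitely many
neighbourhoods free of eigenvalues. So \(C_1\) and \(\eps_0\) can be chosen once
and for all. Put \(C=4C_1\).

Let \(\mu\) be a quantization point with index \(n\) in one of the smaller
discs. Apply Rouch\'e's theorem on the circles about \(\mu\) of radii
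\(C\eps^2/(1+|\mu|)\) and \(C\eps^2\). Each encloses exactly one root
of~\eqref{log} with this \(n\). They enclose no root with another \(n\), since
\(\Phi-g\) varies there by \(O(\eps^2)\). This proves~(1).

Conversely, let \(\lambda\notin U_\delta\) be an eigenvalue, so that it
satisfies~\eqref{log} for some \(n\). The functions \(\Phi-\Phi(\lambda)\) and
\(\Phi-i\pi\eps(n-\theta)\) differ by the constant \(g(\lambda)\). By
Rouch\'e's theorem, the second has a zero within \(C\eps^2\) of \(\lambda\), and
this zero is a quantization point. This proves~(2).

Finally, the arc from \(\lambda_1\) to \(\lambda_2\) contains
\((\Phi(\lambda_2)-\Phi(\lambda_1))/(i\pi\eps)+O(1)\) quantization points. They
are at least \(\mathrm{const}\cdot\eps\) apart, so each end of the strip cuts at
most one of their discs. Since \(\delta\) is arbitrary, (3) follows from (1)
and (2), and so does the last assertion.
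\end{proof}

\section{The case of a profile with a plateau}

We now show that condition~(iii) cannot be omitted. The profile below is close
to \(\min(x,0)\). It has a branch point outside \(\overline G\) but near the
real axis, and this point takes over the role of the turning point.

\begin{tm}\label{counter}
There are a profile satisfying \textup{(i)} and \textup{(ii)} and a closed disc
in \(\Pi\), disjoint from
\(\tilde\gamma_+\cup\tilde\gamma_-\cup\tilde\gamma_\infty\), which contains an
eigenvalue of~\eqref{model} for every sufficiently small \(\eps\).
\end{tm}
\begin{proof}
Let
\[
p(w)=w-\nu\log(-w),\qquad a=-3,\qquad-\nu/2<b<0,
\]
where first \(\nu>0\) and then \(|b|\) will be chosen small. In the left
half-plane \(p'=1-\nu/w\) has real part greater than \(1\), so
\(|p(w)-p(w')|\geqslant|w-w'|\) there. Hence \(q=p^{-1}\) is holomorphic near
\(\overline G=p(\overline\Pi)\) and satisfies (i) and (ii) on the segment
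\([p(a),p(b)]\). A linear change of variable turns this segment into \([-1,1]\)
and only rescales \(\eps\), so we do not perform it. Let
\[
K=\{\lambda\mid|\lambda+3/2+50i|\leqslant1/2\}.
\]

We use \(w\) as the independent variable, the prime on \(y\) still meaning
\(d/dz\). The pair \((y,\eps y')\) solves a linear system with coefficients
\(p'/\eps\) and \(k^2p'/\eps\). These are holomorphic in the plane slit along
\([0,i\infty)\). Lemmas~\ref{wkb} and~\ref{det} apply unchanged in this
variable, with
\[
dS=k\,(1-\nu/w)\,dw,\qquad\omega=\frac{dw}{4(w-\lambda)} .
\]
For \(|w|\leqslant3\) and \(\lambda\in K\) we have \(|\arg k-\pi/2|<0.06\).

\textit{Step~1. The paths.} Take \(z_0=-3/2+i\), \(z_-=-i\) and \(z_+=|b|\) in
the \(w\)-plane. The segments
\[
[z_0,-5/2],\qquad[z_0,-1/2],\qquad[-3,-i],\qquad[1,-i]
\]
go downwards with slope at least \(1/3\), and \(p'=1+O(\nu)\) on them. So they
are ascending for small \(\nu\). By~(A), so are \([-5/2,a]\) and \([-1/2,b]\).
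On the lower semicircle \(w=be^{i\psi}\), \(0\leqslant\psi\leqslant\pi\), we
have \(dS=-ik(\nu-w)\,d\psi\) and \(|\arg(\nu-w)|<\pi/6\), so \(b\nearrow z_+\).
Thus~\eqref{general} holds throughout \(K\).

\textit{Step~2. The Wronskian.} For \(w>0\) we have \(\Re k>0\). So on the
positive half-axis \(\varphi\) has a single, nondegenerate minimum, at
\(w=\nu\). Put \(S_*=S(\nu)\). Go to \(\nu\) from \(z_+\) along the real axis,
and from \(z_-\) through the point \(1\). Over any piece of length \(d\) of
these paths, \(\varphi\) falls by at least \(\mathrm{const}\cdot d^2\). Hence
\(\eta=O(\sqrt\eps)\). By Lemma~\ref{wkb} and~\eqref{volterra}, at \(w=\nu\) the
amplitudes of \(v_\pm\) are
\[
\alpha_\pm=1+O(\sqrt\eps),\qquad
\beta_\pm=\int_{z_\pm}^{\nu}e^{2(S_*-S)/\eps}\omega+O(\eps)=O(\sqrt\eps).
\]
Since \(d^2S/dw^2=k(\nu)/\nu\) at this point, Laplace's method gives, uniformly
in \(K\),
\begin{align*}
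\tfrac12e^{2S_*/\eps}W(v_+,v_-)&=\beta_+\alpha_--\alpha_+\beta_-
=\int_{z_+}^{z_-}e^{2(S_*-S)/\eps}\omega+O(\eps)\\
&=\frac{\sqrt{\pi\nu\eps/k(\nu)}}{4(\nu-\lambda)}\,(1+o(1)).
\end{align*}

\textit{Step~3. The choice of \(\nu\) and \(b\).} Let
\(\varphi_0(w)=\Re\frac23e^{i\pi/4}(w-\lambda)^{3/2}\) be the phase for
\(\nu=0\). Integrating along straight segments from \(\lambda\), we get,
uniformly in \(K\),
\[
\varphi_-=\varphi_0(-3)+O(\nu),\qquad
\Re S_*=\varphi_0(0)+O(\nu|\log\nu|).
\]
We have \(\varphi_0(-3)<0\) in \(K\). On the real axis \(\varphi_0'=\Re k\) is
odd in \(w-c\), so \(\varphi_0\) is an increasing function of \(|w-c|\). Hence
\(\varphi_0(-3)-\varphi_0(0)\) is negative for \(c=-7/4\) and positive for
\(c=-5/4\). Fix \(\nu\) so small that \(\varphi_-<0\) in \(K\) and
\(\varphi_--\Re S_*\) takes both signs inside \(K\). Neither function depends
on \(b\).

As \(b\to-0\), \(\varphi_+\to+\infty\) uniformly in \(K\), because
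\(\int\Re k\,(1-\nu/w)\,dw\) diverges at \(0\). Fix \(b\) so that
\(\varphi_+>0\) in \(K\). Now \(\varphi_-<0<\varphi_+\) in \(K\), so \(K\) meets
none of the three curves.

\textit{Step~4. The eigenvalues.} For small \(\eps\), let \(X_\eps\) be the
right side of~\eqref{general} divided by the left side. It is holomorphic inside
\(K\), and \(|X_\eps|\) lies between two positive multiples of
\(\sqrt\eps\,e^{2(\varphi_--\Re S_*)/\eps}\). So \(X_\eps\) has no zeros, and it
tends to \(0\) at one interior point of \(K\) and to \(\infty\) at another.

Suppose that \(K\) contains no eigenvalue for a sequence \(\eps\to0\). Then
these functions \(X_\eps\) omit the values \(0\) and \(1\). By Montel's theorem,
a subsequence converges locally uniformly either to a holomorphic function or to
\(\infty\). Both alternatives are impossible.
\end{proof}

Theorem~\ref{counter} contradicts Theorems~2.1 and~2.2 of~\cite{Sh} as printed,
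and also Theorem~1 of~\cite{Sh2}. By Theorem~\ref{main}, it is condition~(iii)
that fails for this profile.

\begin{thebibliography}{99}
\bibitem{B} H.~Bremmer, \emph{The W.K.B. approximation as the first term of a
geometric-optical series}, Comm. Pure Appl. Math. \textbf{4} (1951), 105--115.
\bibitem{DSh} A.\,V.~D'yachenko and A.\,A.~Shkalikov, \emph{On a model problem
for the Orr--Sommerfeld equation with linear profile}, Funct. Anal. Appl.
\textbf{36} (2002), 228--232.
\bibitem{FHK} S.~Fujii\'e, N.~Hatzizisis and S.~Kamvissis, \emph{Semiclassical
WKB problem for the non-self-adjoint Dirac operator}, arXiv:2603.09204.
\bibitem{F} W.\,H.~Furry, \emph{Two notes on phase-integral methods}, Phys. Rev.
\textbf{71} (1947), 360--371.
\bibitem{GG} C.~G\'erard and A.~Grigis, \emph{Precise estimates of tunneling and
eigenvalues near a potential barrier}, J. Differential Equations \textbf{72}
(1988), 149--177.
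\bibitem{HS} M.~Hitrik and J.~Sj\"ostrand, \emph{Non-selfadjoint perturbations of
selfadjoint operators in 2 dimensions IIIa. One branching point},
arXiv:math/0506244.
\bibitem{IM} Kh.\,K.~Ishkin and R.\,I.~Marvanov, \emph{On localization conditions
for spectrum of model operator for Orr--Sommerfeld equation}, Ufa Math. J.
\textbf{12}:4 (2020), 64--77.
\bibitem{M} C.\,S.~Morawetz, \emph{The eigenvalues of some stability problems
involving viscosity}, J. Rational Mech. Anal. \textbf{1} (1952), 579--603.
\bibitem{O} F.\,W.\,J.~Olver, \emph{Asymptotics and Special Functions}, Academic
Press, 1974.
\bibitem{S} B.~Shapiro, \emph{The enigma of locally Toeplitz matrices. I.
Discrete Schr\"odinger operators with complex potential}, arXiv:2611.09301.
\bibitem{Sh1} A.\,A.~Shkalikov, \emph{The limit behavior of the spectrum for
large parameter values in a model problem}, Mat. Zametki \textbf{62}:6 (1997),
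950--953.
\bibitem{Sh} A.\,A.~Shkalikov, \emph{Spectral portraits of the Orr--Sommerfeld
operator with large Reynolds numbers}, J. Math. Sci. \textbf{124} (2004),
5417--5441; arXiv:math-ph/0304030, whose numbering we follow.
\bibitem{Sh2} A.\,A.~Shkalikov, \emph{Spectral portraits and the resolvent growth
of a model problem associated with the Orr--Sommerfeld equation},
arXiv:math/0306342.
\bibitem{ShT} A.\,A.~Shkalikov and S.\,N.~Tumanov, \emph{The limit spectral graph
in the semi-classical approximation for the Sturm--Liouville problem with a
complex polynomial potential}, arXiv:1603.08905.
\bibitem{TSh} S.\,N.~Tumanov and A.\,A.~Shkalikov, \emph{On the limit behaviour of
the spectrum of a model problem for the Orr--Sommerfeld equation with Poiseuille
profile}, Izv. Math. \textbf{66} (2002), 829--856.
\end{thebibliography}
\end{document}
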